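\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Tr{{\rm Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Torsion multiplier conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Affine spaces of difference sets, their character values, and
counterexamples to the torsion multiplier conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiplier conjecture for abelian difference sets has recently been
disproved. In its place, Feng, Kang, K\"olsch, Schmidt and Xiang conjectured
that every prime $p$ which divides the order $n$ of an abelian difference set
$D$, but not the group order $v$, is a torsion multiplier. This means that
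$D^{(p)}=UD$ for a torsion unit $U$ of the rational group algebra. We show that
this conjecture is false as well. We consider families of difference sets whose
character values form rows of a character table, as do the Walsh values of the
components of a generalized bent function. We construct such families with
squares of Gauss sums among their character values, and combine them with
classical relative difference sets. This gives two explicit infinite families of
counterexamples. The smallest member is a $(3848000,744775,144150)$-difference
set in $\Z_5^3\times\Z_{30784}$, for which $31$ is not a torsion multiplier.
\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of order $v$. We identify a subset $D$ of $G$ with
the element $\sum_{g\in D}g$ of the group algebra $\Q[G]$, and for an integer
$t$ we put $D^{(t)}=\sum_{g\in D}g^t$. A subset $D$ of size $k$, $0<k<v$, is a
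{\it $(v,k,\lambda)$-difference set} if
\[ DD^{(-1)}=n+\lambda G, \]
where $n=k-\lambda$ is called the {\it order} of $D$. Equivalently,
$|\chi(D)|^2=n$ for every nontrivial character $\chi$ of $G$, see
\cite[Chapter VI]{bjl}. The supports of the Boolean bent functions are the best
known examples in $2$-groups.

An integer $t$ coprime to $v$ is a {\it multiplier} of $D$ if $D^{(t)}=gD$ for
some $g\in G$. By the first multiplier theorem, a prime $p$ with $p\mid n$,
$p\nmid v$ and $p>\lambda$ is a multiplier. The multiplier conjecture, which
goes back to Hall and Ryser \cite{hr}, stated that the condition $p>\lambda$ can
be dropped. It was disproved very recently in \cite{new} and in \cite{fkksx},
where five infinite families of counterexamples are given.

In these counterexamples the conclusion fails only by roots of unity. Following
Feng, Kang, K\"olsch, Schmidt and Xiang \cite{fkksx}, we call $t$ a
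{\it torsion multiplier} of $D$ if $D^{(t)}=UD$ for a unit $U$ of finite order
in $\Q[G]$. They found that the following statement holds for all abelian
difference sets known to them, including their new families, and proposed it as
the replacement for the multiplier conjecture.

\begin{conjecture}[\cite{fkksx}]
Let $D$ be an abelian $(v,k,\lambda)$-difference set of order $n$. Then every
prime which divides $n$ but not $v$ is a torsion multiplier of $D$.
\end{conjecture}

In this paper we disprove this conjecture. For a prime $\ell$ and a positive
integer $a$ let $r=(\ell^a-1)/(\ell-1)$. We consider two cases, related to the
difference sets of McFarland \cite{mcf} and of Spence \cite{spe}, and define
integers $h$, $P$ and $j$ in each of them:
\begin{itemize}
\item[(M)] $\ell\ge5$ and $a\equiv-1\pmod{\ell-1}$; here $h=r+1$, $P=r$, $j=1$.
\item[(S)] $\ell=3$ and $a\ge4$ is even; here $h=r$, $P=2r-1=3^a-2$, $j=a/2$.
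\end{itemize}

\begin{theorem}\label{main}
In case {\rm(M)} or {\rm(S)}, suppose that $P$ is a power of a prime $p$. Let
$m\ge2$ be an integer not divisible by $\ell$, and let
$M=h(P^{2m}-1)/(P^2-1)$. Then $\Z_\ell^a\times\Z_M$ contains a difference set
$D$ with
\[ v=\ell^aM,\qquad k=\ell^{a-1}P^{2m-1},\qquad n=\ell^{2a-2}P^{2m-2}, \]
such that $p$ divides $n$, $p$ does not divide $v$, and $p$ is not a torsion
multiplier of $D$.
\end{theorem}

The hypothesis holds for instance for $(\ell,a)=(5,3)$, $(3,4)$, $(3,6)$ and
$(7,5)$, with $p=31$, $79$, $727$ and $2801$, respectively. As $m$ varies, each
of these pairs gives infinitely many counterexamples.

Our construction has a parallel in the characterization of generalized bent (gbent) functions
by Hod\v zi\'c, Meidl and Pasalic \cite{hmp}. In even dimension, the components
of a gbent function form an affine space of bent functions, and at every point
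the vector of their Walsh values is a multiple of a row of the
Sylvester-Hadamard matrix \cite[Theorem 1]{hmp}. This matrix is the character
table of the group which indexes the components. We impose the same condition on
a family of difference sets indexed by $\F_\ell$. The condition prescribes how a
character value changes from one member of the family to the next, which is what
is needed to assemble the members into a larger difference set. It does not
prescribe the prime ideals which divide that value. We use this freedom by
exchanging some hyperplanes in the constructions of McFarland and Spence for
level sets of nonlinear functions.

Several ingredients come from earlier work. Enlarging a symmetric design for
which $k^2/n$ is a prime power is a technique of Ionin \cite{io1,io2}. The
difference sets in \cite{new} combine a McFarland difference set with a
classical relative difference set. Our Theorem~\ref{lift} is a combination of
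the same kind, and we claim neither this principle nor the resulting parameters
as new. Exchanging one part of a difference set for another with the same
absolute character values is in the spirit of Gordon, Mills and Welch
\cite{gmw}. Jungnickel and Schmidt \cite{js} asked for difference sets with
$\gcd(v,n)>1$ whose nontrivial character values are not all divisible by
$\sqrt n$, see also \cite{fhlg}. Character values of Gauss sum type occur in the
recent constructions of Schmidt \cite{sch} and of Ong and Schmidt \cite{os}, the
latter with products of two Gauss sums. What is new here is that such values can
be made compatible with the row condition (Theorem~\ref{base}), in such a way
that the prime $p$ moves their prime ideal factors (Theorem~\ref{mult}).

Section~\ref{prel} collects the character sums we need. In Section~\ref{cond} we
characterize affine spaces of difference sets and torsion multipliers. We
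construct our affine spaces in Section~\ref{comp}, and combine them with
relative difference sets in Section~\ref{rds}. Section~\ref{tors} contains the
proof of Theorem~\ref{main} and two examples.

\section{Preliminaries}\label{prel}

We write $\zeta_e=\exp(2\pi i/e)$. Let $F$ be a finite field, let $\Tr$ be its
absolute trace, and let $\psi$ be its canonical additive character. The
{\it Gauss sum} of a character $\theta$ of $F^*$ is
$g(\theta)=\sum_{x\in F^*}\theta(x)\psi(x)$. We recall two classical facts, see
\cite[Lemma 6.1 and Proposition 6.13]{wash}. The second is Stickelberger's
theorem, with $\omega$ the inverse of the Teichm\"uller character.

\begin{lemma}\label{gauss}
\begin{itemize}
\item[(i)] If $\theta$ is nontrivial, then $|g(\theta)|^2=|F|$.
\item[(ii)] Let $|F|=\ell^j$ with $\ell$ prime, and let $\nu$ be an extension of
the $\ell$-adic valuation to the algebraic numbers, with $\nu(\ell)=1$. Then
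$F^*$ has a character $\omega$ of order $\ell^j-1$ such that
\[ \nu(g(\omega^t))=\frac{s(t)}{\ell-1}\quad\mbox{for all }
t\not\equiv0\pmod{\ell^j-1}. \]
Here $s(t)$ is the sum of the base $\ell$ digits of the least positive residue
of $t$ modulo $\ell^j-1$.
\end{itemize}
\end{lemma}

The next two lemmas are also well known, and we include their short proofs. The
first gives the multiplicative Fourier transform of the Kloosterman sums.
Throughout we put $0^{-1}=0$, so that $x\mapsto x^{-1}$ permutes $F$.

\begin{lemma}\label{kloo}
Let $u,b\in F$ be not both zero, and let $\theta$ be a character of $F^*$. Then
\[ \sum_{w\in F^*}\sum_{x\in F}\theta(w)\psi(ux-bwx^{-1})=
\left\{\begin{array}{ll}
0 & \mbox{if } ub=0,\\
|F| & \mbox{if } ub\ne0,\ \theta=1,\\
\theta(-ub)^{-1}g(\theta)^2 & \mbox{if } ub\ne0,\ \theta\ne1.
\end{array}\right. \]
In particular, the sum has absolute value $|F|$ whenever $ub\ne0$.
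\end{lemma}
\begin{proof}
If exactly one of $u,b$ is zero, then the sum over $x$ vanishes for every $w$.
Let $ub\ne0$, and sum over $w$ first. For $\theta=1$, the sum
$\sum_w\theta(w)\psi(-bwx^{-1})$ equals $|F|-1$ if $x=0$, and $-1$ otherwise.
The total is then $|F|-\sum_x\psi(ux)=|F|$. For $\theta\ne1$, it equals $0$ if
$x=0$, and $\theta(-x/b)g(\theta)$ otherwise. The claim follows from
$\sum_{x\ne0}\theta(x)\psi(ux)=\theta(u)^{-1}g(\theta)$.
\end{proof}

For a prime power $q$ and $m\ge2$, let
\begin{equation}\label{R}
R=\{x\in\F_{q^m}\,:\,x+x^q+\cdots+x^{q^{m-1}}=1\}.
\end{equation}
This is the classical relative difference set in $\F_{q^m}^*$, see \cite{eb}.
Its $q^{m-1}$ elements lie in distinct cosets of $\F_q^*$, since the relative
trace is $\F_q$-linear.

\begin{lemma}\label{eis}
Let $\varphi$ be a nontrivial character of $\F_{q^m}^*$. Then
$|\varphi(R)|^2=q^{m-1}$ if $\varphi$ is nontrivial on $\F_q^*$, and
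$|\varphi(R)|^2=q^{m-2}$ otherwise.
\end{lemma}
\begin{proof}
For $c\in\F_q$ let $S_c$ be the sum of $\varphi(x)$ over all $x\ne0$ with
relative trace $c$. Then $S_c=\varphi(c)\varphi(R)$ and $S_0=\varphi(c)S_0$ for
all $c\ne0$. If the restriction $\varphi_0$ of $\varphi$ to $\F_q^*$ is
nontrivial, then $S_0=0$, hence $g(\varphi)=g(\varphi_0)\varphi(R)$. Otherwise
$S_0+(q-1)\varphi(R)=0$, hence $g(\varphi)=S_0-\varphi(R)=-q\varphi(R)$. Now
apply Lemma~\ref{gauss}(i).
\end{proof}

\section{Necessary and sufficient conditions}\label{cond}

Let $C$ be a finite abelian group, written additively, and let $D_c$, $c\in C$,
be $(v,k,\lambda)$-difference sets in $G$. We call $(D_c)_{c\in C}$ an
{\it affine space of difference sets} if for every character $\chi$ of $G$ there
is a character $\rho_\chi$ of $C$ such that
\begin{equation}\label{row}
\chi(D_c)=\rho_\chi(c)\,\chi(D_0)\quad\mbox{for all }c\in C.
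\end{equation}
Thus the vector $(\chi(D_c))_{c\in C}$ is a multiple of a row of the character
table of $C$. As for gbent functions \cite[Proposition 2]{hmp}, this can be
expressed as a condition on quadruples. It can also be expressed with torsion
units.

Note that no character vanishes on a difference set $D$. Multiplication by $D$
is therefore injective on $\Q[G]$, so that $D$ is a unit of $\Q[G]$. We denote
its inverse by $D^{-1}$, which should not be confused with $D^{(-1)}$.

\begin{proposition}\label{aff}
The following are equivalent.
\begin{itemize}
\item[(i)] $(D_c)_{c\in C}$ is an affine space of difference sets.
\item[(ii)] $D_{c_1}D_{c_2}=D_{c_3}D_{c_4}$ whenever $c_1+c_2=c_3+c_4$.
\item[(iii)] The map $c\mapsto U_c=D_cD_0^{-1}$ is a homomorphism from $C$ to
the unit group of $\Q[G]$.
\end{itemize}
\end{proposition}
\begin{proof}
Both (ii) and (iii) say that $D_cD_d=D_{c+d}D_0$ for all $c,d\in C$. Since the
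characters separate the elements of $\Q[G]$, (iii) holds if and only if
$c\mapsto\chi(D_c)/\chi(D_0)$ is a homomorphism for every $\chi$. This is (i).
\end{proof}

Torsion multipliers are detected by characters in the same way. The next two
statements follow from standard arguments, and are included to show where a
counterexample has to be sought. Let $e$ be the exponent of $G$.

\begin{proposition}\label{crit}
For a difference set $D$ in $G$ and an integer $t$ coprime to $v$, the following
are equivalent.
\begin{itemize}
\item[(i)] $t$ is a torsion multiplier of $D$.
\item[(ii)] $\chi^t(D)/\chi(D)$ is a root of unity for every character $\chi$.
\item[(iii)] $\chi^t(D)/\chi(D)$ is an algebraic integer for every character
$\chi$.
\end{itemize}
In particular, every power of a torsion multiplier is a torsion multiplier.
\end{proposition}
\begin{proof}
The only solution of $D^{(t)}=UD$ is $U=D^{(t)}D^{-1}$, and
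$\chi(U)=\chi^t(D)/\chi(D)$. The element $U$ has finite order if and only if all
its character values have finite order. Hence (i) and (ii) are equivalent, and
clearly (ii) implies (iii). The algebraic conjugates of $\chi(U)$ are the
numbers $\chi^{dt}(D)/\chi^d(D)$ with $\gcd(d,e)=1$, which all have absolute
value $1$. By Kronecker's theorem, (iii) implies (ii). The last claim follows by
applying (ii) to $\chi,\chi^t,\chi^{t^2},\ldots$
\end{proof}

\begin{corollary}\label{div}
Let $p\nmid v$ be a prime and let $n=p^bd^2$ for positive integers $b,d$. If $d$
divides $\chi(D)$ in $\Z[\zeta_e]$ for every nontrivial character $\chi$, then
$p$ is a torsion multiplier of $D$.
\end{corollary}
\begin{proof}
For nontrivial $\chi$, the number $\chi(D)/d$ divides $p^b$. The automorphism
$\zeta_e\mapsto\zeta_e^p$ fixes all prime ideals above $p$ and maps $\chi(D)$ to
$\chi^p(D)$. Hence these two numbers generate the same ideal, and
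Proposition~\ref{crit}(iii) holds.
\end{proof}

We therefore need affine spaces of difference sets whose character values are
not divisible by the square root of the order.

\section{Affine spaces of difference sets in terms of component functions}
\label{comp}

Let $\ell,a,r,h,P,j$ be as in (M) or (S). In this section $P$ need not be a
prime power. In case (M) we have $r\equiv a\pmod{\ell-1}$ and $a\ge3$. In case
(S) we have $h=(3^j-1)(3^j+1)/2$. Hence in both cases $j<a$, and $\ell^j-1$ is a
proper divisor of $h$. Using $r\equiv1\pmod\ell$, we also get
\begin{equation}\label{cong}
\ell\nmid h,\qquad P\equiv1\pmod\ell,\qquad P\equiv-1\pmod h,\qquad
j(\ell-1)\ge4.
\end{equation}

Let $F=\F_{\ell^j}$ and
\[ E=F\times\F_\ell\times\F_\ell^{a-j-1}\cong\Z_\ell^a, \]
with elements written as $(x,y,z)$. Let $W$ be a cyclic group of order $h$,
written multiplicatively. We identify its subgroup $T$ of order $\ell^j-1$ with
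$F^*$, and we fix $w_0\in W\setminus T$. Put $W'=W\setminus\{w_0\}$ in case (M)
and $W'=W$ in case (S). Then $T\subset W'$ and $|W'|=r$.

Up to scalar multiples there are $r$ nonzero $\F_\ell$-linear forms on $E$. The
forms
\begin{equation}\label{forms}
y+\Tr(wx),\quad w\in F^*,
\end{equation}
represent $|T|$ distinct classes. We assign to the elements $w\in W'\setminus T$
linear forms $f_w$ which represent the remaining $r-|T|$ classes, each class
once. For $w\in T$ we take, instead of (\ref{forms}), the function
\begin{equation}\label{twist}
f_w(x,y,z)=y+\Tr(wx^{-1}).
\end{equation}
We call the $f_w$, $w\in W'$, the {\it component functions}. All their level
sets
\[ B_{w,c}=\{\xi\in E\,:\,f_w(\xi)=c\},\quad c\in\F_\ell, \]
have $\ell^{a-1}$ elements. For $c\in\F_\ell$ we define a subset of $E\times W$
by
\[ D_c=\left\{\begin{array}{ll}
\displaystyle\bigcup_{w\ne w_0}B_{w,c}\times\{w\} & \mbox{in case (M)},\\[1.3em]
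\displaystyle(B_{w_0,c}\times\{w_0\})\cup
\bigcup_{w\ne w_0}(E\setminus B_{w,c})\times\{w\} & \mbox{in case (S)}.
\end{array}\right. \]
The characters of $E\times W$ are
$\chi_{L,\theta}(\xi,w)=\zeta_\ell^{L(\xi)}\theta(w)$, where $L$ is a linear
form on $E$ and $\theta$ is a character of $W$. We write $\theta_T$ for the
restriction of $\theta$ to $T=F^*$.

\begin{theorem}\label{base}
The family $(D_c)_{c\in\F_\ell}$ is an affine space of difference sets in
$E\times W$, of size $k_0=\ell^{a-1}P$ and order $n_0=\ell^{2a-2}$. Moreover:
\begin{itemize}
\item[(i)] The character $\rho_\chi$ in $(\ref{row})$ is trivial if and only if
$\chi$ is trivial on $E$.
\item[(ii)] If $L(x,y,z)=\Tr(ux)+by$ with $u\in F^*$ and $b\in\F_\ell^*$, and
$\theta_T$ is nontrivial, then
\[ \chi_{L,\theta}(D_0)=\pm\,\ell^{a-j-1}\,\theta_T(-ub)^{-1}\,g(\theta_T)^2. \]
\end{itemize}
\end{theorem}
\begin{proof}
The size of $D_c$ is $r\ell^{a-1}$ in case (M) and $(2r-1)3^{a-1}$ in case (S),
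which is $k_0$. Let $\chi=\chi_{L,\theta}$.

First suppose that $L=0$. Then $\chi(D_c)$ does not depend on $c$, so that
(\ref{row}) holds with trivial $\rho_\chi$. In both cases the fibres of $D_c$
over the elements $w\ne w_0$ have the same size, and the fibre over $w_0$ is
smaller by $\ell^{a-1}$. Hence $\chi(D_c)=-\ell^{a-1}\theta(w_0)$ if $\theta$ is
nontrivial.

Now let $L(x,y,z)=\Tr(ux)+by+L'(z)$ be nonzero. Since $\zeta_\ell^L$ sums to
zero over $E$, passing to the complement of a level set only changes the sign of
the character sum. As $w_0\notin T$, we get
\begin{equation}\label{split}
\chi(D_c)=\pm A_T(c)+\sum_{w\in W'\setminus T}\pm A_w(c),
\end{equation}
with signs independent of $c$, where
\[ A_w(c)=\theta(w)\sum_{\xi\in B_{w,c}}\zeta_\ell^{L(\xi)}
\quad\mbox{and}\quad A_T(c)=\sum_{w\in T}A_w(c). \]
For $w\in W'\setminus T$, the set $B_{w,c}$ is an affine hyperplane. Thus
$A_w(c)=0$ unless $L=\beta f_w$ for some $\beta\in\F_\ell^*$, in which case
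\begin{equation}\label{Aw}
A_w(c)=\zeta_\ell^{\beta c}\,\ell^{a-1}\theta(w).
\end{equation}
For $w\in T$, the set $B_{w,c}$ is given by $y=c-\Tr(wx^{-1})$, with $x$ and $z$
arbitrary. Therefore
\begin{equation}\label{AT}
A_T(c)=\zeta_\ell^{bc}\Big(\sum_z\zeta_\ell^{L'(z)}\Big)
\sum_{w\in F^*}\sum_{x\in F}\theta_T(w)\psi(ux-bwx^{-1}).
\end{equation}
This is zero if $L'\ne0$. If $L'=0$, then $u,b$ are not both zero. By
Lemma~\ref{kloo}, $A_T(c)$ then vanishes for $ub=0$, and has absolute value
$\ell^{a-j-1}\ell^j=\ell^{a-1}$ for $ub\ne0$. Hence $A_T(c)\ne0$ exactly when
$L$ is a scalar multiple of one of the forms (\ref{forms}).

By the choice of the linear components, exactly one term on the right side of
(\ref{split}) is nonzero, and which one it is depends only on $L$. By (\ref{Aw})
and (\ref{AT}), $|\chi(D_c)|=\ell^{a-1}$, and (\ref{row}) holds with
$\rho_\chi(c)=\zeta_\ell^{\beta c}$ or $\rho_\chi(c)=\zeta_\ell^{bc}$,
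respectively. In either case $\rho_\chi$ is nontrivial. This proves the first
claim and (i). Part (ii) follows from (\ref{AT}) and Lemma~\ref{kloo}.
\end{proof}

\section{Affine spaces and relative difference sets}\label{rds}

We now place the members of an affine space along the relative difference set
(\ref{R}). Because of (\ref{row}), every character value of the resulting set
splits into two factors.

Let $\ell$ be a prime, let $E$ be an elementary abelian $\ell$-group, and let
$W$ be a cyclic group of order $h$ with $\ell\nmid h$. Let $q\equiv1\pmod{\ell
h}$ be a prime power, and let $m\ge2$ with $\ell\nmid m$. We denote by $N$ the
subgroup of index $h$ in $\F_q^*$, and by $\bar x$ the image of
$x\in\F_{q^m}^*$ in the cyclic group
\[ Z=\F_{q^m}^*/N,\qquad |Z|=h\,\frac{q^m-1}{q-1}. \]
We identify $W$ with the subgroup $\F_q^*/N$ of $Z$. Finally, we fix a primitive
element $\gamma$ of $\F_{q^m}$ and define a homomorphism
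$\iota:\F_{q^m}^*\rightarrow\F_\ell$ by $\iota(\gamma^d)=d\bmod\ell$. Since
$(q^m-1)/(q-1)\equiv m\not\equiv0\pmod\ell$, it maps $\F_q^*$ onto $\F_\ell$.

\begin{theorem}\label{lift}
Let $(D_c)_{c\in\F_\ell}$ be an affine space of difference sets of size $k_0$
and order $n_0$ in $E\times W$, where $k_0^2=qn_0$. Suppose that $\rho_\chi$ is
trivial if and only if $\chi$ is trivial on $E$. Then
\[ D=\sum_{x\in R}\bar x\,D_{\iota(x)} \]
is a difference set of size $k_0q^{m-1}$ and order $n_0q^{m-1}$ in $E\times Z$.
If a character $\chi$ of $E\times Z$ has a nontrivial restriction $\chi_0$ to
$E\times W$, then
\begin{equation}\label{fact}
\chi(D)=\chi_0(D_0)\,\alpha_\chi,
\end{equation}
where $\alpha_\chi$ is an algebraic integer with
$\alpha_\chi\overline{\alpha_\chi}=q^{m-1}$.
\end{theorem}
\begin{proof}
The elements of $R$ lie in distinct cosets of $\F_q^*$, so the sets
$\bar xD_{\iota(x)}$ lie in distinct cosets of $E\times W$. Hence $D$ is a
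subset of $E\times Z$ with $k_0q^{m-1}$ elements.

Let $\chi$ be a nontrivial character of $E\times Z$, with restriction $\chi_0$
to $E\times W$. Then
\[ \varphi(x)=\rho_{\chi_0}(\iota(x))\,\chi(\bar x) \]
is a character of $\F_{q^m}^*$, and by (\ref{row}),
\[ \chi(D)=\sum_{x\in R}\chi(\bar x)\,\rho_{\chi_0}(\iota(x))\,\chi_0(D_0)
=\chi_0(D_0)\,\varphi(R). \]
Restricted to $\F_q^*$, the first factor of $\varphi$ has order dividing $\ell$,
and the second has order dividing $h$. As $\ell\nmid h$, the character $\varphi$
is trivial on $\F_q^*$ if and only if both factors are. For the first factor
this means that $\rho_{\chi_0}$ is trivial, i.e., that $\chi$ is trivial on $E$.
For the second it means that $\chi$ is trivial on $W$. Thus $\varphi$ is trivial
on $\F_q^*$ if and only if $\chi_0$ is trivial.

If $\chi_0$ is nontrivial, then Lemma~\ref{eis} gives (\ref{fact}) with
$\alpha_\chi=\varphi(R)$, and $|\chi(D)|^2=n_0q^{m-1}$. If $\chi_0$ is trivial,
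then $\varphi(x)=\chi(\bar x)$ is a nontrivial character which is trivial on
$\F_q^*$. In this case Lemma~\ref{eis} gives
$|\chi(D)|^2=k_0^2q^{m-2}=n_0q^{m-1}$. Hence $D$ is a difference set of the
claimed order.
\end{proof}

\section{The torsion multipliers}\label{tors}

From now on the hypotheses of Theorem~\ref{main} hold, and $q=P^2$. By
(\ref{cong}) we have $q\equiv1\pmod{\ell h}$. The affine space of
Theorem~\ref{base} satisfies $k_0^2=qn_0$ and the condition on $\rho_\chi$.
Theorem~\ref{lift} therefore yields a difference set $D$ in
$E\times Z\cong\Z_\ell^a\times\Z_M$, with $v$, $k$ and $n$ as in
Theorem~\ref{main}.

\begin{theorem}\label{mult}
Every torsion multiplier of $D$ is congruent to a power of $\ell$ modulo
$\ell^j-1$.
\end{theorem}
\begin{proof}
Let $\nu$ and $\omega$ be as in Lemma~\ref{gauss}(ii). We extend $\omega$ from
$F^*=T\subset W\subset Z$ to a character $\theta$ of $Z$, and consider the
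character
\[ \chi((x,y,z),w)=\zeta_\ell^{\Tr(x)+y}\,\theta(w) \]
of $E\times Z$. Let $t$ be coprime to $v$. Then $t$ is coprime to $\ell$ and to
$\ell^j-1$. Hence the restriction of $\chi^t$ to $E\times W$ is as in
Theorem~\ref{base}(ii), with $u=b=t\bmod\ell$ and with the nontrivial character
$\omega^t$ on $T$. By (\ref{fact}),
\[ \chi^t(D)=\varepsilon\,\ell^{a-j-1}\,g(\omega^t)^2\,\alpha_{\chi^t} \]
for a root of unity $\varepsilon$. The algebraic integer $\alpha_{\chi^t}$
divides $q^{m-1}$, which is coprime to $\ell$, so that
$\nu(\alpha_{\chi^t})=0$. Consequently,
\[ \nu(\chi^t(D))=a-j-1+\frac{2s(t)}{\ell-1}. \]
If $t$ is a torsion multiplier, then $\nu(\chi^t(D))=\nu(\chi(D))$ by
Proposition~\ref{crit}. This gives $s(t)=s(1)=1$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $m\ge2$, the prime $p$ divides $n$. By (\ref{cong}) it does not divide
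$\ell h$, and $(q^m-1)/(q-1)\equiv1\pmod p$. Hence $p\nmid v$.

Suppose that $p$ is a torsion multiplier of $D$. By Proposition~\ref{crit}, so
is its power $P$, and $s(P)=1$ by Theorem~\ref{mult}. On the other hand,
$P\equiv-1\pmod h$ and $\ell^j-1$ divides $h$. The least positive residue of $P$
modulo $\ell^j-1$ is therefore $\ell^j-2$, and
$s(P)=j(\ell-1)-1\ge3$ by (\ref{cong}). This is a contradiction.
\end{proof}

We write out the first member of each family. For the first of them,
Stickelberger's theorem can be replaced by a direct calculation.

\begin{example}
Let $\ell=5$, $a=3$ and $m=2$, so that $p=P=31$, $h=32$ and $q=961$. For
$d\in\Z_{32}\setminus\{1\}$ we define $f_d:\F_5^3\rightarrow\F_5$ as follows. We
put
\[ f_0=y+x^3,\quad f_8=y+2x^3,\quad f_{16}=y+4x^3,\quad f_{24}=y+3x^3. \]
For the other $27$ indices we take, in any order, the linear forms $x$, $y$ and
$z+c_1x+c_2y$ with $c_1,c_2\in\F_5$. Let $\gamma$ be a primitive element of
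$\F_{31^4}$, and let $I$ be the set of all $\kappa\in\Z_{31^4-1}$ with
$\gamma^\kappa+\gamma^{961\kappa}=1$. Then
\[ D=\{(\xi,\ \kappa+962d)\,:\,\kappa\in I,\ d\in\Z_{32}\setminus\{1\},\
f_d(\xi)=\kappa\bmod5\} \]
is a $(3848000,744775,144150)$-difference set in $\Z_5^3\times\Z_{30784}$. Here
\[ n=5^4\cdot31^2,\qquad v=2^6\cdot5^3\cdot13\cdot37. \]
Let $\theta$ be the character of $\F_5^*$ with $\theta(2)=i$. Its Jacobi sum is
$\sum_{x\ne0,1}\theta(x)\theta(1-x)=-1-2i$, and $g(\theta^2)=\sqrt5$. Hence
$g(\theta)^2=-\sqrt5\,(1+2i)$, and likewise
$g(\theta^{31})^2=g(\theta^{-1})^2=-\sqrt5\,(1-2i)$. Take a character $\chi$
which equals $\zeta_5^{x+y}$ on $\Z_5^3$ and $\theta$ on $T$. Then
\[ \frac{\chi^{31}(D)}{\chi(D)}=\frac{1-2i}{1+2i}\cdot\frac{\alpha'}{\alpha}, \]
where $\alpha$ and $\alpha'$ are algebraic integers dividing $31^2$. Since
$1+2i$ and $1-2i$ are coprime divisors of $5$, this quotient is not an algebraic
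integer. So $31$ is not a torsion multiplier of $D$.
\end{example}

\begin{example}
Let $\ell=3$, $a=4$ and $m=2$, so that $p=P=79$, $h=40$ and $F=\F_9$. Eight of
the $40$ component functions are of the form (\ref{twist}).
Theorem~\ref{base} gives an affine space of three
$(3240,2133,1404)$-difference sets in $\Z_3^4\times\Z_{40}$. From it we obtain a
$(20224080,13312053,8762364)$-difference set of order $3^6\cdot79^2$ in
$\Z_3^4\times\Z_{249680}$. By Theorem~\ref{mult}, all its torsion multipliers
are congruent to $1$ or $3$ modulo $8$, whereas $79\equiv7\pmod8$.
\end{example}

\begin{remark}
By Proposition~\ref{crit}(iii), for the sets of Theorem~\ref{main} the unique
$U\in\Q[G]$ with $D^{(p)}=UD$ is not integral over $\Z$. The conjecture thus
remains false if $U$ is allowed to be any element of the maximal order of
$\Q[G]$.
\end{remark}

\begin{remark}
If we keep the linear forms (\ref{forms}) in place of (\ref{twist}), then the
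$D_c$ are McFarland difference sets, respectively complements of Spence
difference sets. By (\ref{Aw}) they again satisfy the hypotheses of
Theorem~\ref{lift}, and all character values of the resulting set are divisible
by $\ell^{a-1}$. By Corollary~\ref{div}, $p$ is then a torsion multiplier. Hence
the group and the parameters do not determine whether $p$ is a torsion
multiplier.
\end{remark}

All our difference sets satisfy $\gcd(v,n)>1$. For $\gcd(v,n)=1$ the torsion
multiplier conjecture is equivalent to the multiplier conjecture \cite{fkksx}.
Our construction does not reach this case, which remains open.

\end{document}
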